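\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Blow-up for a combustion system]{Finite-time blow-up for a two-component combustion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $\partial_tu=\Delta u+vh(u)$,
$\partial_tv=d\Delta v-vh(u)$ for a temperature $u$ and a fuel $v$.
For $0<d<1$, it has been an open problem whether nonnegative solutions
are global for every nonnegative reaction rate $h$.
We give a negative answer for every such $d$.
On an interval with Neumann conditions, for any nonconstant initial
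data with positive fuel, there is a smooth positive $h$ for which
the temperature blows up in an arbitrarily short time.
The rate is assembled from infinitely many fast reactions.
We also prove global existence in $\R^N$ when $h(u)\le C\exp(u^p)$
with $p<1/(1-d)$.
\end{abstract}
\maketitle

\section{Introduction}

An irreversible exothermic reaction turns fuel into heat.
If heat and fuel have the same diffusivity, their sum obeys the
maximum principle, and the temperature stays bounded under any
reaction law. For different diffusivities, it is a classical question
whether the temperature can become infinite.

The standard model is
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu=\Delta u+vh(u),\\
\partial_tv=d\Delta v-vh(u)
\end{cases}
\qquad\text{in }\Omega\times(0,T),
\end{equation}
with homogeneous Neumann conditions if $\Omega$ has a boundary.
Here $d>0$, and $h\ge0$ is locally Lipschitz.
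For bounded continuous nonnegative data $(u_0,v_0)$, the fuel $v$
remains bounded, and the solution continues as long as $u$ is bounded.

The question of global existence goes back to R.~H.~Martin,
who asked it for $h(u)=u^\beta$.
Alikakos \cite{Al} answered it for $\beta<1+2/N$, and Masuda \cite{Mas}
for all $\beta$. Hollis, Martin and Pierre \cite{HMP} treated general
reaction terms of polynomial growth with the same triangular structure.
Haraux and Youkana \cite{HY} allowed subexponential rates, and
Barabanova \cite{Ba} allowed exponential rates for small $v_0$.
In $\R^N$, Martin and Pierre \cite{MP} showed that no growth
condition is needed when $d\ge1$, while Herrero, Lacey and Vel\'azquez
\cite{HLV} proved global existence for $h(u)=e^u$ and every $d>0$.

The paper \cite{HLV} also contains a linear example which suggests
that other reaction terms may lead to blow-up.
Whether this happens for \eqref{eq:system} with $d<1$ has remained
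open; see \cite{Pi} and \cite[Section~33]{QS} for accounts of the
problem. The blow-up examples of Pierre and Schmitt \cite{PS} have
polynomial growth and do not have the triangular structure of
\eqref{eq:system}. We know of no earlier example of blow-up for
\eqref{eq:system}, in any dimension.

Our approach comes from the theory of fast reaction limits \cite{HHP}.
Tsukamoto \cite{Ts} recently classified these limits for a system in
which a reaction of rate $k$ consumes a diffusing and an immobile
component. Because both are consumed, the mass and the energy of the
reaction are bounded independently of $k$ \cite[Lemma~2.1]{Ts}.
A cutoff in the values of the diffusing component then confines the
reaction to a single level \cite[Lemma~3.1]{Ts}.
We use this idea to design a reaction law.
A tall bump added to $h$ on an interval $(M,M+w)$ is a fast reaction
which consumes both the fuel and the deficit $(M+w-u)_+$.
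It therefore admits estimates of the same kind, uniformly in its height.
If $M$ is the highest temperature reached so far, the bump does not
change the past of the solution.

The aim of this paper is to show that a suitable sequence of such bumps
produces blow-up. Our main result is the following.

\begin{theorem}\label{thm:blowup}
Let $0<d<1$, $\Omega=(0,1)$ and $\tau>0$.
Let $u_0,v_0\in C([0,1])$ satisfy $u_0\ge0$ and $v_0>0$, and suppose
that they are not both constant.
Then there is a positive function $h\in C^\infty([0,\infty))$ such that
the classical solution of \eqref{eq:system} has maximal existence time
$T\le\tau$, and
\[
\limsup_{t\uparrow T}\|u(t)\|_\infty=\infty.
\]
\end{theorem}

Constant data must be excluded, since then $u+v$ is constant.
Together with the result of \cite{MP}, the theorem decides the problem
for every $d>0$.

\begin{corollary}\label{cor:dichotomy}
Let $d>0$, $N\ge1$, and $\Omega=\R^N$ or $\Omega=(0,1)^N$.
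The solutions of \eqref{eq:system} are global for all smooth positive
$h$ and all nonnegative data which are bounded and continuous on
$\overline\Omega$ if and only if $d\ge1$.
\end{corollary}

Our second theorem shows that a rate which causes blow-up must grow
faster than exponentially. The case $h(u)=e^u$ is due to \cite{HLV}.

\begin{theorem}\label{thm:global}
Let $0<d<1$, $N\ge1$, and $\Omega=\R^N$ or $\Omega=(0,1)^N$. Suppose that
\[
h(u)\le C\exp(u^p)\quad(u\ge0),\qquad 0<p<\frac1{1-d}.
\]
Then the solution of \eqref{eq:system} is global for all nonnegative
data which are bounded and continuous on $\overline\Omega$.
\end{theorem}

For example, $h(u)=\exp(u^2)$ gives global solutions when $d>1/2$.
The rate in Theorem~\ref{thm:blowup} is not explicit and is highly
oscillatory. We do not decide whether blow-up occurs for a monotone
rate, or whether the exponent $1/(1-d)$ is optimal.

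The mechanism of blow-up is as follows.
Each bump launches a reaction front. Since $d<1$, a point far enough
ahead of the front receives much more heat than it loses fuel.
Before the front reaches that point, we launch a much faster one,
and so on. Finitely many fronts heat a small interval by a fixed amount
at an arbitrarily small cost in fuel.
The temperature maximum is then moved to a place with nearly as much
fuel as this interval, and the procedure starts again.

Section~\ref{sec:estimates} contains the estimates that are uniform
with respect to the bump. In Section~\ref{sec:construction} we construct
$h$ and prove Theorem~\ref{thm:blowup}.
Section~\ref{sec:global} proves Theorem~\ref{thm:global} and
Corollary~\ref{cor:dichotomy}.

\section{Estimates independent of the rate}\label{sec:estimates}

In this section and the next, $d$, $u_0$ and $v_0$ are as in
Theorem~\ref{thm:blowup}. We extend the data evenly to
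$\T=\R/2\mathbb Z$, and identify functions on $\T$ with periodic
functions on $\R$. Solutions remain even, so they satisfy the Neumann
conditions on $(0,1)$. After dividing $u$ and $v$ by a constant and
rescaling the argument of $h$, we may assume $v_0\le1$. Put
\[
\kappa=d^{-1/2}>1,\qquad
G_t(z)=(4\pi t)^{-1/2}\exp(-z^2/4t).
\]

A \emph{rate} is a bounded positive function $h\in C^\infty([0,\infty))$.
For a rate, the solution is global and smooth for $t>0$, with $u\ge0$
and $0<v\le1$. Set
\[
R=vh(u),\qquad m(t)=\max_{\T\times[0,t]}u,\qquad
F(t)=\int_0^{m(t)}\frac{dz}{h(z)}.
\]
The functions $m$ and $F$ are continuous and nondecreasing, and locally
Lipschitz for $t>0$.

We call $(h,t_0)$ a \emph{record} if $t_0>0$, the derivative $F'(t_0)$
exists and is positive, and $u(\cdot,t_0)$ is not constant.
Its \emph{level} is $M=m(t_0)$, and its \emph{efficiency} is $Y=F'(t_0)$.
Since $m(t)<M$ for $t<t_0$, the set
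\[
\Sigma=\{x\in\T:u(x,t_0)=M\}
\]
is nonempty. It is closed and different from $\T$.

\begin{lemma}\label{lem:record}
Let $h$ be a rate. For almost every $t$ with $F'(t)>0$, the pair $(h,t)$
is a record. For every record and every $x_0\in\Sigma$,
\begin{equation}\label{eq:efficiency}
\partial_tu(x_0,t_0)=Yh(M),\qquad Y\le v(x_0,t_0)\le1.
\end{equation}
\end{lemma}

\begin{proof}
It suffices for the first assertion to show that the times at which $u$
is constant in $x$ have no accumulation point $t_*>0$.
At such a point, $u_x$ and $u_{xt}$ vanish identically.
Differentiating the first equation gives $v_xh(u)=0$, so $v_x$ vanishes
as well. We use backward uniqueness \cite{BT} in the following form:
if $\mathcal A$ is a nonnegative self-adjoint operator, and $z$ is a
smooth function on $[t_1,t_*]$ with values in its domain such that
$\|z'+\mathcal Az\|\le C\|z\|$ and $z(t_*)=0$, then $z\equiv0$.
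Apply this to $z=(u_x,v_x)$ in $L^2(\T)^2$, with
$\mathcal A=\operatorname{diag}(-\partial_x^2,-d\partial_x^2)$, and let
$t_1\downarrow0$. It follows that both data are constant, which is excluded.

For $x_0\in\Sigma$, the function $m(t)-u(x_0,t)$ has a minimum at $t_0$.
Hence $\partial_tu(x_0,t_0)=m'(t_0)=Yh(M)$.
The second relation follows from $u_{xx}(x_0,t_0)\le0$.
\end{proof}

We now fix a record $S$ with rate $h$, and translate time so that it
occurs at $t=0$. Write
\[
\hat u=u(\cdot,0),\qquad \hat v=v(\cdot,0),\qquad
\gamma=h(M),\qquad \Gamma=\sup h.
\]
A \emph{bump of width $w$} is a nonnegative function
$b\in C_c^\infty((M,M+w))$. Its \emph{strength} is $B=\int b$.
The solutions for $h$ and $h+b$ agree up to the time of $S$.
From now on, $u$, $v$, $R$, $m$ and $F$ refer to the rate $h+b$.
A record $(h+b,t)$ with $t>0$ is called a \emph{successor} of $S$,
and so is any record obtained by finitely many such steps.

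We study the solution for $0\le t\le\sigma$ as $\sigma\downarrow0$.
The constants $C$, the terms $o(1)$, and the required smallness of
$\sigma$ may depend on $S$ and on other data fixed before $\sigma$.
They are always uniform in $(x,t)$ and in the bumps under consideration.

The contributions of the bump to the two components are
\begin{align*}
P(x,t)&=\int_0^t\!\!\int_\R G_{t-s}(x-y)\,\bigl(vb(u)\bigr)(y,s)\,dy\,ds,\\
Q(x,t)&=\int_0^t\!\!\int_\R G_{d(t-s)}(x-y)\,\bigl(vb(u)\bigr)(y,s)\,dy\,ds.
\end{align*}
Since $\hat u,\hat v$ are smooth and $0\le vh(u)\le\Gamma$, Duhamel's
formula gives
\begin{equation}\label{eq:duhamel}
|u-\hat u-P|+|v-\hat v+Q|\le Ct.
\end{equation}
As in \cite{MP,HLV}, we compare the two heat kernels:
\begin{equation}\label{eq:kernels}
G_{ds}(z)=\kappa\exp\Bigl(-\frac{1-d}{4d}\,\frac{z^2}{s}\Bigr)G_s(z).
\end{equation}
Thus $0\le Q\le\kappa P$, and
\begin{equation}\label{eq:lower}
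u\ge\hat u-Ct,\qquad v+\kappa u\ge\hat v+\kappa\hat u-Ct.
\end{equation}
Comparison with a function of $t$, and integration of the second
equation, give
\begin{equation}\label{eq:upper}
u\le M+w+\Gamma t,\qquad
\int_0^t\!\!\int_\T R\,dx\,ds=\int_\T(\hat v-v(t))\,dx\le2.
\end{equation}
Finally, $h=\gamma+o(1)$ on $[M,M+C\sigma]$.
Hence, for any fixed $a>0$ and bumps of width $w\le\sigma^2$,
\begin{equation}\label{eq:F}
m(\sigma)\ge M+(a\gamma-o(1))\sigma
\quad\Longrightarrow\quad
F(\sigma)-F(0)\ge(a-o(1))\sigma.
\end{equation}

We first show that the temperature keeps rising at the points of $\Sigma$.

\begin{lemma}\label{lem:persist}
Let $x_0\in\Sigma$. Suppose that, at every point $(y,s)$ with
$|y-x_0|\le\sigma^{1/4}$ and $0\le s\le\sigma$, either
$u\le M+(1+\Gamma)\sigma$ or $R\ge\Gamma$. Then
\[
u(x,t)\ge M+(Y\gamma-o(1))t-C|x-x_0|^2
\qquad(|x-x_0|\le\sqrt\sigma,\ 0\le t\le\sigma).
\]
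The hypothesis holds whenever $w\le\sigma$.
\end{lemma}

\begin{proof}
In the first alternative, \eqref{eq:lower} gives $u=M+o(1)$ and
$v\ge\hat v(x_0)-o(1)$. In both alternatives, therefore,
$R\ge\gamma\hat v(x_0)-o(1)$. For $|x-x_0|\le\sqrt\sigma$, it follows that
\[
\int_0^t(G_{t-s}*R(s))(x)\,ds\ge(\gamma\hat v(x_0)-o(1))t.
\]
Since $\hat u'(x_0)=0$, we also have
\[
(G_t*\hat u)(x)\ge M-C|x-x_0|^2+(\hat u''(x_0)-o(1))t.
\]
Add these inequalities and use
$\hat u''(x_0)+\gamma\hat v(x_0)=Y\gamma$, which is \eqref{eq:efficiency}.
The last assertion follows from \eqref{eq:upper}.
\end{proof}

The next lemma is the cutoff energy estimate mentioned in the
introduction. It is combined with the Cauchy--Schwarz argument of
Modica and Mortola \cite{MM}.

\begin{lemma}\label{lem:energy}
Let $J\subset\T$ be an arc, $\mathcal E\subset[0,t]$ an interval, and $v_*>0$.
Suppose that, for every $s\in\mathcal E$, we have $v(\cdot,s)\ge v_*$ on $J$,
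and $u(\cdot,s)$ takes on $J$ a value at most $M$ and a value at least
$M+w$. Then
\[
v_*B|\mathcal E|^2\le2(M+w)\int_\T(\hat v-v(t))\,dx.
\]
\end{lemma}

\begin{proof}
Let $\chi(z)=\int_z^\infty(y-z)b(y)\,dy$. Then $\chi''=b$, $\chi'\le0$,
and $0\le\chi\le(M+w)B$ on $[0,\infty)$.
Multiplying the first equation by $\chi'(u)$ gives
\[
\frac d{dt}\int_\T\chi(u)\,dx+\int_\T b(u)u_x^2\,dx
=\int_\T\chi'(u)R\,dx\le0.
\]
Hence $\int_0^t\int_\T b(u)u_x^2\le2(M+w)B$.
For $s\in\mathcal E$, we have $\int_Jb(u)|u_x|\,dx\ge B$, and
$b(u)\le R/v_*$ on $J$. Therefore
\[
B^2|\mathcal E|^2\le\Bigl(\int_{\mathcal E}\!\int_Jb(u)u_x^2\Bigr)
\Bigl(\int_{\mathcal E}\!\int_Jb(u)\Bigr)
\le\frac{2(M+w)B}{v_*}\int_0^t\!\!\int_\T R.
\]
Now use \eqref{eq:upper}.
\end{proof}

We also need to know that a front moves with speed at most of order
$\sqrt B$ through a cold region.

\begin{lemma}\label{lem:speed}
Let $\ell,D>0$. Consider a finite nonempty family of disjoint closed arcs
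$J\subsetneq\T$ of length greater than $2\ell$.
Let $O$ be the complement of their interiors, and $O_r$ the closed
$r$-neighborhood of $O$.
Suppose that $\hat u<M$ on $O$, and that $\hat u\le M-D$ on the two closed
end pieces of length $\ell$ of each arc. If
\begin{equation}\label{eq:strength}
w\le1,\qquad B\sigma^2\le(\ell D/128)^2,
\end{equation}
and $\sigma$ is small, then $u<M$ on $O_{\ell/2}\times[0,\sigma]$, and
\begin{equation}\label{eq:frozen}
u=\hat u+o(1),\qquad v=\hat v+o(1)
\quad\text{on }O_{\ell/4}\times[0,\sigma].
\end{equation}
\end{lemma}

\begin{proof}
Let $t_1$ be the supremum of the times $t\le\sigma$ such that $u<M$ on
$O_{\ell/2}\times[0,t]$. Up to time $t_1$, the support of $b(u)$ is at
distance at least $\ell/4$ from $O_{\ell/4}$.
The mass bound in \eqref{eq:upper} and Gaussian decay give $P,Q=o(1)$
there. Thus \eqref{eq:frozen} holds up to time $t_1$.
In particular, $u<M$ on $O\times[0,t_1]$.

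Identify an end piece with $[0,\ell]$, where $\ell$ corresponds to the
endpoint of the arc. Put $c=\ell/(4\sigma)$.
For small $\sigma$, choose a smooth function $p_0$ with
$0\le p_0'\le c/4$ and
\[
p_0=8\Gamma/c\ \text{ on }(-\infty,M-D/2],\qquad
p_0=cD/16\ \text{ on }[M,\infty).
\]
Define $p>0$ by $p(z)^2=p_0(z)^2-2\int_{-\infty}^zb$.
By \eqref{eq:strength}, $p\ge p_0/2$.
Let $\phi'=-p(\phi)$ with $\phi(0)=M+2$, and set
$\bar u(x,t)=\phi(x-ct)$. Then
\[
\bar u_t-\bar u_{xx}=(cp-p_0p_0'+b)(\bar u)
\ge\frac c4p_0(\bar u)+b(\bar u)\ge\Gamma+b(\bar u),
\]
whereas $u_t-u_{xx}\le\Gamma+b(u)$.

At $x=0$ we have $\bar u\ge M+2\ge u$.
Below the level $M-D/2$, the slope of $\phi$ is $-8\Gamma/c=o(1)$.
Hence $\bar u\ge M-3D/4$ on $[0,\ell]\times[0,\sigma]$, which gives
$\bar u\ge u$ at $t=0$, and at $x=\ell$ for $t\le t_1$.
By comparison, $u\le\bar u$ on $[0,\ell]\times[0,t_1]$.
Since $p\ge cD/32\to\infty$ on $[M,\infty)$, we obtain
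\[
u(x,t)\le\phi(\ell/4)<M\qquad(\ell/2\le x\le\ell,\ t\le t_1).
\]
Thus $u<M$ on $O_{\ell/2}\times[0,t_1]$, and so $t_1=\sigma$.
\end{proof}

The last lemma contains the effect of $d<1$: a cold point which has
gained little heat has lost much less fuel.
The proof uses a planar crossing argument of the kind familiar from
the study of the lap number \cite{Mat}.

\begin{lemma}\label{lem:tail}
For every $\eps\in(0,1)$ there is $\delta\in(0,1)$, depending only on
$\eps$ and $d$, with the following property.
Let $S$ be any record, let $D>0$, and let $\sigma$ be small.
If $t\le\sigma$,
\begin{equation}\label{eq:smallgain}
\hat u(x)\le M-D,\qquad u(x,t)\le\hat u(x)+\delta D,
\end{equation}
then
\[
v(x,t)+\eps u(x,t)\ge\hat v(x)+\eps\hat u(x)-Ct.
\]
\end{lemma}

\begin{proof}
Choose $K>0$ with $\kappa\exp(-(1-d)K^2/4d)\le\eps$, and put
$\delta=G_1(K+1)/4$. We claim that
\begin{equation}\label{eq:nosource}
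u(y,s)\le M\qquad\text{if }0\le s<t\text{ and }|x-y|\le K\sqrt{t-s}.
\end{equation}
Given this, \eqref{eq:kernels} yields $Q(x,t)\le\eps P(x,t)$, and the
lemma follows from \eqref{eq:duhamel}.

Suppose that \eqref{eq:nosource} fails at $(y,s)$. Then $s>0$.
Let $(\alpha,\beta)\subset\R$ be the component of $\{\hat u<M-D/4\}$
containing $x$. It is bounded, because $\hat u$ is periodic with maximum $M$.
Its endpoints are at distance at least $3D/(4\|\hat u'\|_\infty)$ from $x$.
For small $\sigma$, we thus have
$[y-\sqrt\sigma,y+\sqrt\sigma]\subset(\alpha,\beta)$.
We may also assume $\Gamma\sigma<D/4$.

In the rectangle $\mathcal R=[\alpha,\beta]\times[0,s]$, put
$z(\cdot,r)=u(\cdot,r)-(M-D/4+\Gamma r)$, and let $\mathcal H$ be the
component of $\{z>0\}$ containing $(y,s)$.
Since $b(u-z)=0$, we have on $\mathcal H$
\[
z_t-z_{xx}\le b(u)\le\|b'\|_\infty z.
\]
By the maximum principle, $\mathcal H$ meets the parabolic boundary of
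$\mathcal R$. It does not meet the bottom, where $z\le0$.
By symmetry, suppose that it meets the left side.

We show that $u(\cdot,s)\ge M-D/2$ on $[\alpha,y]$.
Otherwise, let $\mathcal C$ be the component of $\{u<M-D/2\}$ in
$\mathcal R$ containing a point $(y',s)$ with $y'<y$.
By \eqref{eq:lower}, $\mathcal C$ meets neither lateral side.
Since $u_t-u_{xx}\ge0$, it must meet the bottom.
Hence there is a path in $\mathcal C$ from $(y',s)$ to the bottom, and a
path in $\mathcal H$ from $(y,s)$ to the left side.
Their endpoints interlace on $\partial\mathcal R$, so the paths intersect.
This is impossible, since $u>M-D/4$ on $\mathcal H$.

We have found an interval $L$ of length $\sqrt{t-s}$, with endpoint $y$,
on which $u(\cdot,s)\ge\hat u(x)+D/2$.
Together with \eqref{eq:lower}, this gives
\[
u(\xi,s)\ge\hat u(x)-\|\hat u'\|_\infty|\xi-x|-C\sigma
+\frac D2\mathbf 1_L(\xi)\qquad(\xi\in\R).
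\]
All points of $L$ are within $(K+1)\sqrt{t-s}$ of $x$. Consequently,
\[
u(x,t)\ge(G_{t-s}*u(s))(x)
\ge\hat u(x)+\frac D2G_1(K+1)-C\sqrt\sigma
=\hat u(x)+2\delta D-C\sqrt\sigma.
\]
For small $\sigma$, this contradicts \eqref{eq:smallgain}.
\end{proof}

\section{Construction of the rate}\label{sec:construction}

The following proposition raises the level by a fixed amount with an
arbitrarily small loss of efficiency.

\begin{proposition}\label{prop:step}
Let $S_0$ be a record with level $M_0$ and efficiency $Y_0$. Let
\[
0<q\le\frac{Y_0}{8\kappa},\qquad 0<\eps\le\frac12,\qquad \tau'>0.
\]
Then $S_0$ has a successor which occurs less than $\tau'$ after $S_0$,
has level greater than $M_0+q$, and has efficiency greater than
$Y_0-8\kappa\eps q$.
\end{proposition}

Fix these data, take $\delta$ from Lemma~\ref{lem:tail}, and put
\[
A=M_0+q,\qquad D=\eps q.
\]
We only consider successors which occur less than $\tau'$ after $S_0$.
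This restriction is preserved by any sufficiently short step.

A \emph{configuration} for such a successor, of level $M$, consists of
the following objects:
a finite nonempty family of disjoint closed arcs $J\subsetneq\T$;
two disjoint closed end pieces of positive length in each $J$, called
\emph{targets}; and a \emph{label} $T_I\le A-3D/2$ for each target $I$.
We require that, at the time of the record,
\begin{enumerate}
\item[(C1)] $A<M<A+D$, and $u<M$ outside the interiors of the arcs;
\item[(C2)] $v+\kappa u>Y_0+\kappa M_0-2\kappa D$ on every arc;
\item[(C3)] $|u-T_I|<\delta D/2$ and $v+\eps u>Y_0+\eps M_0-2D$
on every target $I$.
\end{enumerate}
The \emph{weight} of the configuration is $\sum_I(A-T_I)>0$.

Conditions (C1) and (C3) imply
\begin{equation}\label{eq:target}
u<A-D<M-D,\qquad v>Y_0-3D\qquad\text{on every target}.
\end{equation}
At any point where the inequality in (C2) holds and $u\le A+D$, we have
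\begin{equation}\label{eq:fuel}
v>Y_0-\kappa q-3\kappa D>Y_0/2.
\end{equation}
By \eqref{eq:lower}, the strict inequality (C2) persists for
$0\le t\le\sigma$ if $\sigma$ is small, whatever the bump.
If $w\le\sigma$, then $u<A+D$ persists too, by \eqref{eq:upper}.
In that case \eqref{eq:fuel} holds on the arcs throughout $[0,\sigma]$.

We begin by raising the maximum above $A$ while the targets stay near
the temperature $M_0$.

\begin{lemma}\label{lem:start}
Some successor of $S_0$ has a configuration.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:estimates} for $S_0$.
Take as arcs the components of the closed $r$-neighborhood of $\Sigma$.
By \eqref{eq:efficiency}, we can choose $r>0$ so small that this
neighborhood is not $\T$, and that
\[
\hat u>M_0-D,\qquad \hat v>Y_0-D
\]
on it. Choose $\ell\in(0,r)$ so small that $\hat u$ oscillates by less than
$\delta D/2$ on each end piece of length $\ell$.
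On these pieces, $\hat u\le M_0-D_0$ for some $D_0>0$.
The targets are the end pieces of length $\ell/4$, and each label is the
value of $\hat u$ at the corresponding endpoint of the arc.
Thus $T_I<M_0\le A-2D$, and (C2) and (C3) hold at $t=0$.

Let $k=\sigma^{-3/2}$. Choose a bump of width $q+2D\le1$ with
\[
0\le b\le k,\qquad b=k\ \text{ on }[M_0+\sigma^2,A+D].
\]
We claim that $m(\sigma)\ge A+D$ for small $\sigma$.
Otherwise \eqref{eq:fuel} holds on the arcs for $t\le\sigma$.
At each of their points, either $u\le M_0+\sigma^2$ or $R\ge kY_0/2$.
Lemma~\ref{lem:persist} therefore applies at any $x_0\in\Sigma$.
It gives $c_1>0$, independent of $\sigma$, such that $u\ge M_0+\sigma^2$ for
\[
|x-x_0|\le c_1\sqrt\sigma,\qquad \sigma/2\le t\le\sigma.
\]
On this set $R\ge kY_0/2$. Duhamel's formula then gives
$u(x_0,\sigma)\ge c_2k\sigma$, with $c_2>0$ independent of $\sigma$.
Since $k\sigma\to\infty$, this is a contradiction.

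Since $F$ is absolutely continuous, Lemma~\ref{lem:record} provides a record
at a time in $(0,\sigma)$ with level in $(A,A+D)$.
As $B\sigma^2\le\sigma^{1/2}$, Lemma~\ref{lem:speed} applies with $D_0$
in place of $D$. It gives (C1) and (C3) for this record,
while (C2) follows from \eqref{eq:lower}.
\end{proof}

We next heat one of the targets almost to the level $A$.

\begin{lemma}\label{lem:heat}
Some successor of $S_0$ has a configuration in which one arc contains
both a point of $\Sigma$ and a target $I$ with $T_I>A-2D$.
\end{lemma}

\begin{proof}
Consider all configurations of all the successors under consideration.
Choose one whose weight exceeds the infimum by less than $\delta D/4$.
Let $S_*$ be its record, with efficiency $Y_*$.
Every arc meets $\Sigma$, since an arc which does not could be removed,
lowering the weight by at least $3D$.
It remains to rule out the case in which
\begin{equation}\label{eq:cold}
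T_I\le A-2D\qquad\text{for every target }I.
\end{equation}

Assume \eqref{eq:cold}. Let $\ell$ be the least length of a target, and put
\[
c_0=\frac{Y_0}{64(A+1)}\Bigl(\frac{\ell D}{128}\Bigr)^2,\qquad
\lambda=\frac{Y_*}4,\qquad
\eta=\min\Bigl\{\frac{Y_*}2,\ \lambda c_0\Bigr\}.
\]
For a record, let $V\in(0,2]$ denote the value of $\int_\T v\,dx$ at its time.
Let $S$ be $S_*$, or a successor of $S_*$ for which the same arcs,
targets and labels form a configuration. Suppose that $Y\ge\eta$.
We shall find a successor $S'$ of $S$ with this same configuration and
\begin{equation}\label{eq:progress}
Y'-\lambda V'>Y-\lambda V+\eta/4.
\end{equation}
This step can be iterated from $S_*$. Indeed, \eqref{eq:progress} keeps
the efficiency above $Y_*-2\lambda\ge\eta$.
As $Y-\lambda V\le1$ for every record, we then reach a contradiction.

Use the notation of Section~\ref{sec:estimates} for $S$, and take a bump with
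\[
w=\sigma^2,\qquad B\sigma^2=(\ell D/128)^2.
\]
Lemma~\ref{lem:speed} applies by (C1) and \eqref{eq:target}.
Let $x_0\in\Sigma$, and let $J$ be the arc containing it.
For $\sigma/4\le t\le\sigma/2$, Lemma~\ref{lem:persist} gives
$u(x_0,t)\ge M+w$, while $u<M$ at the endpoints of $J$.
By \eqref{eq:fuel} and Lemma~\ref{lem:energy},
\begin{equation}\label{eq:burnt}
\int_\T(\hat v-v(t))\,dx\ge c_0\qquad(t\ge\sigma/2).
\end{equation}

Lemma~\ref{lem:persist} and \eqref{eq:F} show that the mean of $F'$ over
$(0,\sigma)$ is at least $Y-o(1)$. For small $\sigma$, the inequality
\[
F'(t')+\eta\mathbf 1_{\{t'>\sigma/2\}}>Y+\eta/4
\]
therefore holds for a set of $t'\in(0,\sigma)$ of positive measure.
On this set $F'>0$, because $Y\ge\eta$.
By Lemma~\ref{lem:record}, we can choose $t'$ in it so that $S'=(h+b,t')$
is a record. We have $V'\le V$, and $V'\le V-c_0$ if $t'>\sigma/2$,
by \eqref{eq:burnt}. Since $\lambda c_0\ge\eta$, we obtain \eqref{eq:progress}.

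It remains to check the configuration at time $t'$.
Conditions (C1) and (C2) follow from \eqref{eq:lower}, \eqref{eq:upper}
and Lemma~\ref{lem:speed}. Let $I$ be a target.
By \eqref{eq:lower}, $u(\cdot,t')>T_I-\delta D/2$ on $I$.
At every $x\in I$ with
\begin{equation}\label{eq:window}
u(x,t')\le T_I+\delta D/2,
\end{equation}
the hypotheses of Lemma~\ref{lem:tail} hold, by (C3) for $S$ and
\eqref{eq:target}. The second inequality in (C3) is strict on the compact
set $I$ at $t=0$. For small $\sigma$, it therefore holds at time $t'$
at all points satisfying \eqref{eq:window}.
Consequently, (C3) holds for $I$ if \eqref{eq:window} is strict throughout $I$.

Suppose that it is not. By \eqref{eq:frozen}, inequality \eqref{eq:window}
is strict at the outer endpoint of $I$. Let $x$ be the point of $I$
closest to that endpoint with $u(x,t')=T_I+\delta D/2$.
Replace $I$ by a short subarc starting at $x$ and pointing outward,
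delete the part of $I$ beyond it from the arc, and increase the label by
$\delta D/2$. By continuity, (C3) holds on the new target.
The new label is at most $A-3D/2$, by \eqref{eq:cold}.
On the deleted part, $u(\cdot,t')<M$, so (C1) is retained.
Doing this for each target on which \eqref{eq:window} is not everywhere
strict, we obtain a configuration for $S'$ whose weight has dropped by at
least $\delta D/2$. This contradicts the choice of $S_*$.
Thus the original arcs, targets and labels form a configuration for $S'$,
as required.
\end{proof}

We now send a very fast front across the heated target.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $S$, $J$, $x_0\in J\cap\Sigma$ and $I\subset J$ be given by
Lemma~\ref{lem:heat}. We use the notation of Section~\ref{sec:estimates}
for $S$. By (C1), (C3) and \eqref{eq:target},
\begin{equation}\label{eq:warm}
M-\hat u<4D,\qquad \hat v>Y_0-3D\qquad\text{on }I.
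\end{equation}
Take a bump with $w=\sigma^3$ and $B=\sigma^{-5}$.
Lemma~\ref{lem:persist} gives $u(x_0,t)\ge M+w$ for
$t\in\mathcal E=[\sigma^2/2,\sigma^2]$.
Since $B|\mathcal E|^2\to\infty$, Lemma~\ref{lem:energy}, \eqref{eq:upper}
and \eqref{eq:fuel} show that, for some $s\in\mathcal E$,
\[
u(\cdot,s)>M\qquad\text{throughout }J.
\]

Let $I'$ be the middle half of $I$.
For $s\le t\le\sigma$, Gaussian decay gives
\begin{equation}\label{eq:plateau}
u(\cdot,t)\ge G_{t-s}*u(s)\ge M-o(\sigma)\qquad\text{on }I'.
\end{equation}
Together with \eqref{eq:upper}, this yields $u=M+o(1)$ on
$I'\times[s,\sigma]$. By \eqref{eq:lower} and \eqref{eq:warm}, we have there
\[
v\ge Y_0-7\kappa D-o(1),\qquad
R\ge(Y_0-7\kappa D)\gamma-o(1).
\]
Apply Duhamel's formula from time $s\le\sigma^2$ at the midpoint of $I$.
Using \eqref{eq:plateau}, we obtain
\[
m(\sigma)\ge M+\bigl((Y_0-7\kappa D)\gamma-o(1)\bigr)\sigma.
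\]
By \eqref{eq:F}, for small $\sigma$ we have $F'>Y_0-8\kappa D>0$ on a
subset of $(0,\sigma)$ of positive measure.
Lemma~\ref{lem:record} gives a record at one of these times.
Its level is at least $M>M_0+q$, so it is the required successor.
\end{proof}

The main theorem follows by iteration.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
We return to the original time variable. Choose $t_*\in(0,\tau/2)$ with
$\|G_{t_*}*u_0-u_0\|_\infty<\frac12\min v_0$, and take the constant rate
$h_1=1/t_*$. Then $v\ge e^{-t/t_*}\min v_0$, and
\[
u(t_*)\ge G_{t_*}*u_0+(1-e^{-1})\min v_0>u_0.
\]
Hence $F(t_*)>F(0)$, and Lemma~\ref{lem:record} gives a record
$S_1=(h_1,t_1)$ with $t_1<\tau/2$.
Let $Y_1$ be its efficiency, and put $q=Y_1/(16\kappa)$.

Given $S_j=(h_j,t_j)$ with efficiency $Y_j\ge Y_1/2$, apply
Proposition~\ref{prop:step} with this $q$, with $\eps=2^{-j}$, and with
$\tau'=2^{-j-1}\tau$. We obtain a successor $S_{j+1}$ such that
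\[
M_{j+1}>M_j+q,\qquad Y_{j+1}>Y_j-2^{-j-1}Y_1,\qquad
t_j<t_{j+1}<t_j+2^{-j-1}\tau.
\]
The efficiencies remain above $Y_1/2$, so the construction continues
indefinitely. Thus $M_j\to\infty$ and $t_j\uparrow T\le\tau$.

For $i\ge j$, we have $h_i=h_j$ on $[0,M_j]$.
Hence $h=\lim h_j$ is a smooth positive function on $[0,\infty)$.
By uniqueness, the solution of \eqref{eq:system} for $h$ agrees on
$[0,t_j]$ with the solution for $h_j$.
It therefore exists on $[0,T)$, and $\|u(t_j)\|_\infty=M_j\to\infty$.
\end{proof}

\section{Global existence}\label{sec:global}

In this section, $G_t$ is the heat kernel of $\R^N$ and $R=vh(u)$.
By even reflection, it suffices to treat $\Omega=\R^N$.
As in \cite{MP,HLV}, we start from Duhamel's formula for $v$, which gives
\begin{equation}\label{eq:budget}
\int_0^tG_{ds}*R(t-s)\,ds\le\|v_0\|_\infty.
\end{equation}
We also use the inequality
\begin{equation}\label{eq:wider}
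G_a\le(a'/a)^{N/2}G_{a'}\qquad(0<a\le a').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Choose $\theta\in(0,d)$ with $p(1-\theta)<1$, and define $\Lambda>1$ by
$\theta/d+(1-\theta)/\Lambda=1$. Then
\begin{equation}\label{eq:interpolation}
G_s=(d^\theta\Lambda^{1-\theta})^{N/2}\,G_{ds}^{\theta}\,
G_{\Lambda s}^{1-\theta}.
\end{equation}
For $r\le s\le2r$, we have $\Lambda s\le2\Lambda r+ds\le3\Lambda s$.
Hence \eqref{eq:wider} gives
$G_{\Lambda s}\le3^{N/2}G_{2\Lambda r}*G_{ds}$.
By \eqref{eq:budget}, for $0<r<t$,
\[
\int_r^{\min\{2r,t\}}G_{\Lambda s}*R(t-s)\,ds\le3^{N/2}\|v_0\|_\infty.
\]
Sum over dyadic intervals, and apply H\"older's inequality with
\eqref{eq:interpolation} and \eqref{eq:budget}.
For $0<s_0<t$, this yields
\begin{equation}\label{eq:log}
\int_{s_0}^tG_s*R(t-s)\,ds
\le C\|v_0\|_\infty\Bigl(1+\log\frac t{s_0}\Bigr)^{1-\theta}.
\end{equation}

Let $T$ be less than the maximal existence time, and let $M$ be the
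supremum of $u$ on $\R^N\times[0,T]$. Put $s_0=\exp(-M^p)$.
Since $R\le C\|v_0\|_\infty\exp(M^p)$, the times $s\le s_0$ contribute at
most $C\|v_0\|_\infty$ to Duhamel's formula for $u$.
Together with \eqref{eq:log}, this gives
\[
M\le\|u_0\|_\infty+C\|v_0\|_\infty
\bigl(1+\log(1+T)+M^p\bigr)^{1-\theta},
\]
where $C$ is independent of $T$ and $M$.
As $p(1-\theta)<1$, the value $M$ stays bounded when $T$ stays bounded.
The solution is therefore global.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
For $d\ge1$ we recall the argument of \cite{MP}.
By \eqref{eq:wider}, $G_s\le d^{N/2}G_{ds}$.
Thus \eqref{eq:budget} gives $u\le\|u_0\|_\infty+d^{N/2}\|v_0\|_\infty$,
and the solution is global.
For $0<d<1$, take the even periodic solution constructed in
Theorem~\ref{thm:blowup}, and regard it as a function of the first
coordinate. It solves \eqref{eq:system} in $\R^N$ and in $(0,1)^N$,
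and it blows up in finite time.
\end{proof}

\end{document}
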